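\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\SSS}{\mathcal{S}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\CIM}{CIM}
\DeclareMathOperator{\BIC}{BIC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Monotone Diameter of the CIM Polytope]{The Monotone Diameter of the Characteristic Imset Polytope is $p-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

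\begin{document}

\begin{abstract}
Score-based causal discovery on $p$ variables is a linear program over the characteristic imset polytope $\operatorname{CIM}_p$.
Linusson, Restadh and Solus proved that the algorithms GES, GIES and MMHC are greedy edge-walks along this polytope.
These algorithms use only some of its edges and can stop at a local optimum.
We determine how many steps are needed when all edges are available.
For every linear score and every starting vertex, some edge-walk increases the score at each step and reaches a global optimum in at most $p-1$ steps.
The bound is attained for every $p$, even by the Gaussian BIC with the empty graph as starting point.
The upper bound holds on every face, which proves a conjecture of Restadh on polytopes with a fixed skeleton.
For interventional data with arbitrary known targets, the optimal bound is again $p-1$.
\end{abstract}

\maketitle

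\section{Introduction}
\label{sec: intro}

A directed acyclic graph (DAG) on $[p]\coloneqq\{1,\dots,p\}$ describes conditional independence relations among $p$ random variables.
DAGs that describe the same relations form a \emph{Markov equivalence class} (MEC), and one of the main tasks of causal discovery is to select the MEC that best fits a data set.
Fit is usually measured by a score such as the Bayesian Information Criterion (BIC).
Popular methods improve the score through small changes to a candidate DAG.
Among them are the Greedy Equivalence Search (GES) \cite{C02}, its interventional version GIES \cite{HB12}, and Max-Min Hill Climbing (MMHC) \cite{TBA06}.

Studen\'y, Hemmecke and Lindner \cite{SHL10} represented the MECs as the vertices of a $0/1$-polytope, the \emph{characteristic imset polytope} $\CIM_p$, on which the BIC is an affine function.
The main theorem of Linusson, Restadh and Solus \cite{LRS23} states that GES, MMHC, and GIES with observational data are greedy edge-walks along $\CIM_p$ or one of its faces.
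It rests on two families of edges, called turn pairs and edge pairs.
A walk confined to these families may stop at a local optimum.
Even when it does not, it can need $\binom p2$ steps, as it creates at most one adjacency at a time.
A greedy walk that may use all edges of the polytope always ends at a global optimum.
The number of steps that such a walk needs in the worst case is the \emph{monotone diameter} of the polytope.

The general results on $0/1$-polytopes bound this number by the dimension \cite{BDKS21, N89}, which for $\CIM_p$ is $2^p-p-1$.
Edges have been described completely for DAGs with a fixed node order \cite{XY15}, and for the face $\CIM_G$ of DAGs with skeleton $G$ when $G$ is a tree or a cycle \cite{LRS22}.
The work closest to ours is that of Restadh \cite{R23}, which concerns the ordinary diameter, so that the score is allowed to decrease along the way.
He proved the bound $2p-2$ for $\CIM_p$, the bound $|E|$ for $\CIM_G$ with $G=([p],E)$, and the bound $p-2$ when $G$ is a tree.
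He conjectured that the diameter of $\CIM_G$ is at most linear in $p$ for all $G$.

We show that the monotone diameter of $\CIM_p$ is exactly $p-1$, and that no face has a larger one (see Theorem~\ref{thm: main}).
This covers the search space of MMHC and the degree-bounded polytopes of \cite{CHP26}, and it proves Restadh's conjecture (see Corollary~\ref{cor: faces}).
The theorem needs no assumption on the score beyond linearity.
Nor does it need the data to be observational: it holds, with the same optimal constant, for the interventional polytopes of Hollering, Johnson and Solus \cite{HJS24}, on which GIES is an edge-walk.

In Section~\ref{sec: prel} we introduce a colored characteristic imset that treats all these polytopes at once.
The walks are constructed in Section~\ref{sec: walks}.
In Section~\ref{sec: worst} we give scores for which $p-1$ steps are necessary, including the BIC of Gaussian data.
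The induction behind the upper bound is carried out in Appendix~\ref{sec: proofs}.

\section{Preliminaries}
\label{sec: prel}

We refer to \cite{Zie95} for convex polytopes.
Let $Q$ be a polytope and $s$ a linear function.
As in \cite{LRS23}, a \emph{greedy edge-walk} is a sequence of vertices of $Q$ in which consecutive vertices span an edge and $s$ strictly increases.
Any improving edge may be used.
We call the walk \emph{complete} if its last vertex maximizes $s$ over $Q$.
The \emph{monotone diameter} of $Q$ is the least $\ell$ such that, for every $s$ and every starting vertex, there is a complete greedy edge-walk with at most $\ell$ steps (cf.\ \cite{BDL21}).
We often use that fixing some coordinates of a $0/1$-polytope to $0$ or $1$ gives a face.

Let $\GG$ be a DAG on a finite nonempty set $V$.
We write $\pa_\GG(i)$ for the set of parents of $i$, and we call $\fa_\GG(i)\coloneqq\pa_\GG(i)\cup\{i\}$ the \emph{family} of $i$.
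A \emph{source} has no parents and a \emph{sink} has no children.
Deleting a node $w$ gives the DAG $\GG-w$, and we abbreviate $S\setminus\{w\}$ to $S-w$.
A node $i\in S$ is the \emph{top} of $S\subseteq V$ in $\GG$ if $S\subseteq\fa_\GG(i)$.
By acyclicity a top has no child in $S$.
Hence a set has at most one top, and distinct nodes have distinct families.

The \emph{characteristic imset} $c_\GG$ has a coordinate for each $S$ with $|S|\geq2$.
This coordinate is $1$ if $S$ has a top in $\GG$, and $0$ otherwise.
The vector $c_\GG$ is a complete invariant of the MEC \cite{SHL10}, and
\[
\CIM_p\coloneqq\conv\left(c_\GG\colon \GG\text{ a DAG on }[p]\right).
\]
The following consequence of the results on turn pairs and edge pairs is what makes the classical algorithms geometric.

\begin{theorem}
\label{thm: lrs}
\cite{LRS23}
If two DAGs $\GG$ and $\HH$ on $[p]$ differ by the addition or the reversal of one arrow, and $c_\GG\neq c_\HH$, then $\conv(c_\GG,c_\HH)$ is an edge of $\CIM_p$.
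\end{theorem}

Now let $\II=(I_0=\emptyset,I_1,\dots,I_K)$ be a sequence of subsets of $[p]$, the \emph{intervention targets}.
The DAG $\GG^\II$ is obtained from $\GG$ by adding nodes $z_1,\dots,z_K$ and the arrows $z_k\to i$ for $i\in I_k$.
Two DAGs $\GG$ and $\HH$ are \emph{$\II$-Markov equivalent} precisely when $\GG^\II$ and $\HH^\II$ are Markov equivalent \cite{YKU18}.
Following \cite{HJS24} we set
\[
\CIM_p^\II\coloneqq\conv\left(c_{\GG^\II}\colon \GG\text{ a DAG on }[p]\right).
\]
For $K=0$ this is $\CIM_p$.
It will be convenient to replace the extra nodes by colors.

\begin{definition}[Colored imsets]
\label{def: colored}
Let $\kappa$ be any map from $V$ to a finite set of colors.
For a DAG $\GG$ on $V$, define vectors indexed by the pairs $(\alpha,S)$, with $\alpha$ a color and $S\subseteq V$, by
\[
m^\kappa_\GG\coloneqq\sum_{i\in V}\left(e_{\kappa(i),\fa_\GG(i)}-e_{\kappa(i),\pa_\GG(i)}\right),
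\qquad
c^\kappa_\GG(\alpha,S)\coloneqq\sum_{T\supseteq S}m^\kappa_\GG(\alpha,T),
\]
where the $e_{\alpha,S}$ are the standard basis vectors.
We let $\CIM_V^\kappa$ be the convex hull of all the vectors $c^\kappa_\GG$.
\end{definition}

A node $i$ of color $\alpha$ contributes $1$ to $c^\kappa_\GG(\alpha,S)$ if it is the top of $S$, and $0$ otherwise.
Therefore
\begin{equation}
\label{eq: top}
c^\kappa_\GG(\alpha,S)=
\begin{cases}
1&\text{if $S$ has a top in $\GG$ and this top has color $\alpha$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular $\CIM_V^\kappa$ is a $0/1$-polytope.
By M\"obius inversion, $m^\kappa_\GG(\alpha,S)$ is a linear function of the coordinates $c^\kappa_\GG(\alpha,T)$ with $T\supseteq S$.
With a single color, $m^\kappa_\GG$ is the standard imset of Studen\'y \cite{S05} up to sign and translation, and $c^\kappa_\GG$ is $c_\GG$ together with some constant coordinates.
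If all nodes have different colors, then $\CIM_V^\kappa$ is affinely isomorphic to the family-variable polytope studied in \cite{CHS17}.

We say that $\GG$ and $\HH$ are \emph{equivalent} if $c^\kappa_\GG=c^\kappa_\HH$.
Adapting the terminology of \cite{C95}, an arrow $i\to j$ is \emph{covered} if $\kappa(i)=\kappa(j)$ and $\pa_\GG(j)=\fa_\GG(i)$.
Reversing a covered arrow gives a DAG, since a second directed path from $i$ to $j$ would pass through a parent of $i$.
The new DAG is equivalent to $\GG$, because $i$ and $j$ together contribute $e_{\kappa(i),\fa_\GG(j)}-e_{\kappa(i),\pa_\GG(i)}$ to $m^\kappa$ both before and after the reversal.

A score is \emph{decomposable} if it has the form $\sum_i s(i,\pa_\GG(i))$.
The second part of the next proposition is known for observational data \cite{S05, SHL10} and for the Gaussian interventional BIC \cite{HJS24}.
We include the short argument.

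\begin{proposition}
\label{prop: colors}
Given $\II$, color each $i\in[p]$ by the set $\kappa(i)\coloneqq\{z_k\colon i\in I_k\}$.
\begin{enumerate}[label=(\arabic*)]
\item The map $c^\kappa_\GG\mapsto c_{\GG^\II}$ extends to an affine isomorphism from $\CIM^\kappa_{[p]}$ to $\CIM_p^\II$.
\item A decomposable score that agrees on $\II$-Markov equivalent DAGs is a linear function of $c^\kappa_\GG$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $\GG^\II$, the node $i\in[p]$ has parent set $\pa_\GG(i)\cup\kappa(i)$, and the $z_k$ are sources.
So the one-colored vector $m$ of $\GG^\II$ arises from $m_\GG^\kappa$ by the injective relabeling $(\alpha,S)\mapsto S\cup\alpha$ followed by a translation.
This proves (1).

For (2), let $i\neq j$ have the same color and let $P\subseteq[p]\setminus\{i,j\}$.
Take a DAG in which $i$ has parent set $P$ and the arrow $i\to j$ is covered.
Reversing this arrow preserves the score, so
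\[
s(i,P)+s(j,P\cup\{i\})=s(j,P)+s(i,P\cup\{j\}).
\]
Given $(\alpha,S)$, start from the nodes of $S$ that do not have color $\alpha$ and add the others one at a time.
Let $h(\alpha,S)$ be the sum of the terms $s(i,P)$, where $i$ is the node being added to the current set $P$.
By the identity above, the order does not matter.
Hence $s(i,P)=h(\kappa(i),P\cup\{i\})-h(\kappa(i),P)$, and the score of $\GG$ is $h^Tm^\kappa_\GG$.
\end{proof}

The restriction to observational data in the main theorem of \cite{LRS23} is now easily removed.

\begin{corollary}
\label{cor: gies}
For every $\II$, GIES is a greedy edge-walk along $\CIM_p^\II$.
\end{corollary}

\begin{proof}
The score used by GIES is affine on $\CIM_p^\II$ by Proposition~\ref{prop: colors}.
Each move increases the score by adding, deleting or reversing one arrow in a representative $\GG$ of the current class \cite{HB12}.
It changes $\GG^\II$ in the same way, so by Theorem~\ref{thm: lrs} it follows an edge of $\CIM_{p+K}$.
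This edge lies in the subpolytope $\CIM_p^\II$, and is therefore an edge of it.
\end{proof}

\section{Short Edge-Walks on the $\CIM$ Polytope}
\label{sec: walks}

From now on we fix a coloring $\kappa$ and write $m_\GG$ and $c_\GG$ for the colored imsets.
The restriction of $\kappa$ to a subset of $V$ is also denoted by $\kappa$.
A small example shows that the moves of Theorem~\ref{thm: lrs} will not be enough for our purposes.

\begin{example}
\label{ex: stuck}
On $\CIM_3$, consider the score $3c(\{1,2,3\})-c(\{1,2\})-c(\{1,3\})-c(\{2,3\})$.
The empty graph has score $0$ and every DAG with one arrow has score $-1$, so GES cannot leave the empty graph.
The optimum is $1$, attained by $1\to3\leftarrow2$.
By Lemma~\ref{lem: pyramid} below, it is one edge away.
\end{example}

Most steps of our walks will be found from the optimum backwards.
We pass to a smaller face containing the starting vertex, in such a way that the optimum of the smaller face is adjacent to an optimum of the larger one.
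The tool for this is the parametric argument behind the shadow vertex rule \cite{GS55}; see \cite{B22, BDKS21} for its use on lattice polytopes.

\begin{lemma}
\label{lem: one step}
Let $s$ and $g$ be linear functions on a polytope $Q$.
Suppose that $g$ takes integer values at most $1$ on the vertices, and that $g=0$ at some vertex maximizing $s$.
Let $u$ be a vertex that maximizes $s$ over the face $Q'\coloneqq Q\cap\{g=1\}$.
Then $u$ either maximizes $s$ over $Q$ or is adjacent to a vertex that does.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $s$ over $Q$, and suppose that $t\coloneqq M-s(u)>0$.
At every vertex we have $s+tg\leq M$.
Equality holds exactly at the maximizers of $s$ over $Q'$ and at the vertices with $s=M$ and $g=0$.
These vertices span a face, and $u$ does not minimize $g$ over it.
Hence $g$ decreases along some edge of this face at $u$, and the other end of that edge has $s=M$.
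\end{proof}

Note that $g$ may take negative values at other vertices.
This allows us to use the coordinates of $m_\GG$, which can be far below $0$ but never exceed $1$, since a set is the family of at most one node.

\begin{definition}[Peak]
\label{def: peak}
A pair $(\alpha,S)$ is a \emph{peak} of $\GG$ if $m_\GG(\alpha,S)=1$.
Equivalently, $S$ is the family of a node of color $\alpha$ and is not the parent set of any node of color $\alpha$.
We say that a pair $(\alpha,S)$ \emph{contains} $w$ if $w\in S$.
\end{definition}

Equivalent DAGs have the same peaks, and the DAGs with a given peak form a face of $\CIM_V^\kappa$.

\begin{lemma}
\label{lem: climb}
For every node $i$ of $\GG$ there is a peak $(\kappa(i),S)$ with $\fa_\GG(i)\subseteq S$, such that either $S=\fa_\GG(i)$ or there is a covered arrow $i\to z$ with $z\in S$.
\end{lemma}

\begin{proof}
If $(\kappa(i),\fa_\GG(i))$ is not a peak, then there is a covered arrow $i\to z$, and the family of $z$ strictly contains that of $i$.
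Repeat with $z$ until a peak is reached.
\end{proof}

The next lemma lets us remove a node once it is a sink with known parents.

\begin{lemma}
\label{lem: sink}
Let $|V|\geq2$ and $w\in F\subseteq V$.
The following are equivalent for a DAG $\DD$ on $V$.
\begin{enumerate}[label=(\arabic*)]
\item $\DD$ is equivalent to a DAG in which $w$ is a sink with family $F$.
\item For $S\ni w$, we have $c_\DD(\alpha,S)=1$ if and only if $\alpha=\kappa(w)$ and $S\subseteq F$.
\item The only peak of $\DD$ containing $w$ is $(\kappa(w),F)$.
\end{enumerate}
These DAGs form a face $\Sigma_{w,F}$ of $\CIM_V^\kappa$, and $c_\DD\mapsto c_{\DD-w}$ extends to an affine isomorphism from $\Sigma_{w,F}$ to $\CIM_{V-w}^\kappa$.
\end{lemma}

\begin{proof}
If $w$ is a sink of $\DD$ with family $F$, then
\begin{equation}
\label{eq: delete}
m_\DD=m_{\DD-w}+e_{\kappa(w),F}-e_{\kappa(w),F-w},
\end{equation}
where $m_{\DD-w}$ is taken to be $0$ on pairs containing $w$.
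So (1) implies (2).
The coordinates in (2) determine $m_\DD$ on all pairs containing $w$, so (2) implies (3).

Assume (3), and choose $\DD$ within its equivalence class so that $\fa_\DD(w)$ is as large as possible.
There is no covered arrow $w\to z$, as reversing it would enlarge the family of $w$.
Thus $\fa_\DD(w)=F$ by Lemma~\ref{lem: climb}.
By the same lemma, the family of any child of $w$ lies in $F$.
Such a child would also be a parent of $w$, so $w$ is a sink and (1) holds.

Condition (2) fixes coordinates, and so defines a face.
By \eqref{eq: top}, the remaining coordinates of $c_\DD$ form the vector $c_{\DD-w}$.
Every DAG on $V-w$ occurs in this way.
\end{proof}

We also need one explicit family of edges.
It is a variant of the edges found by Restadh \cite{R23}, who adds a set of pairwise nonadjacent parents to a node.

\begin{lemma}
\label{lem: pyramid}
Let $w$ be isolated in $\GG$, and let $P\subseteq V-w$ be a nonempty set that has no top in $\GG$.
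Let $\GG'$ be obtained from $\GG$ by adding all arrows from $P$ to $w$.
Then $\conv(c_\GG,c_{\GG'})$ is an edge of $\CIM_V^\kappa$.
\end{lemma}

\begin{proof}
Put $F\coloneqq P\cup\{w\}$.
The two imsets differ only in the coordinates $(\kappa(w),S)$ with $\{w\}\subsetneq S\subseteq F$.
Consider the face obtained by fixing all other coordinates, and let $c_\DD$ be a vertex of it with $c_\DD(\kappa(w),F)=1$.
The set $P$ has no top in $\DD$, so the top of $F$ in $\DD$ must be $w$.
It follows that $c_\DD=c_{\GG'}$.
The face is therefore a pyramid with apex $c_{\GG'}$, and the apex is adjacent to all other vertices.
\end{proof}

We can now describe the construction.
Let $\GG$ be the starting DAG, let $\HH$ be an optimal one, and let $w$ be a sink of $\HH$.
By \eqref{eq: delete}, $m_\HH$ vanishes on all pairs containing $w$ except one.
If that pair is the only peak of $\GG$ containing $w$, we delete $w$ using Lemma~\ref{lem: sink}.
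Otherwise $\GG$ has a peak at which $m_\HH$ is $0$.
By Lemma~\ref{lem: one step}, we may then restrict to the DAGs with this peak at the cost of one step.
A DAG has only $p$ families, which suggests a bound of $p$ steps.

To reach $p-1$, we make sure that the family of one source is never paid for.
This requires control over the sources that have already been paid for, and the following definition provides it.

\begin{definition}[Admissible triple]
\label{def: admissible}
Let $\GG$ be a DAG on $V$, let $Q$ be a face of $\CIM_V^\kappa$ containing $c_\GG$, and let $\SSS$ be a set of pairs $(\alpha,S)$.
Put $Y\coloneqq\{y\in V\colon(\kappa(y),\{y\})\in\SSS\}$.
The triple $(\GG,Q,\SSS)$ is \emph{admissible} if $Y\neq V$ and there are sets $A_y\subseteq V$, for $y\in Y$, such that the following hold for every DAG $\DD$ with $c_\DD\in Q$:
\begin{enumerate}[label=(A\arabic*)]
\item every pair in $\SSS$ is a peak of $\DD$;
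\item $c_\GG(\alpha,S)\leq c_\DD(\alpha,S)$ whenever $S\cap Y\neq\emptyset$;
\item if $y\in Y\cap\fa_\DD(i)$, then $\kappa(i)=\kappa(y)$, $\fa_\DD(i)\subseteq A_y$, and $Y\cap\fa_\DD(i)=\{y\}$;
\item every peak of $\GG$ containing $y\in Y$ is $(\kappa(y),\{y\})$ or $(\kappa(y),A_y)$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop: induction}
Let $(\GG,Q,\SSS)$ be admissible and let $s$ be a linear function.
Then there is a complete greedy edge-walk on $Q$ that starts at $c_\GG$ and has at most $|V|-|\SSS|-1$ steps.
\end{proposition}

The proof is given in Appendix~\ref{sec: proofs}.
Our main theorem is the case $\SSS=\emptyset$.

\begin{theorem}
\label{thm: main}
Let $P$ be $\CIM_p$, or $\CIM_p^\II$ for any $\II$, or more generally $\CIM_{[p]}^\kappa$ for any coloring $\kappa$.
Let $Q$ be a nonempty face of $P$ and $s$ a linear function.
From every vertex of $Q$ there is a greedy edge-walk on $Q$ that reaches a maximizer of $s$ over $Q$ in at most $p-1$ steps.
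The monotone diameter of $P$ is exactly $p-1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: colors} it suffices to treat $\CIM_{[p]}^\kappa$.
The triple $(\GG,Q,\emptyset)$ is admissible whenever $c_\GG\in Q$, so Proposition~\ref{prop: induction} gives the upper bound.
The lower bound is Proposition~\ref{prop: lower} below.
\end{proof}

The DAGs whose skeleton lies between two given graphs form a face of $\CIM_p$ \cite{LRS23}, and so do the DAGs with at most $k$ parents per node \cite{CHP26}.
The theorem thus applies to the restricted search spaces of hybrid algorithms.
It also settles the conjecture of \cite{R23}.

\begin{corollary}
\label{cor: faces}
Every face of $\CIM_p$ or $\CIM_p^\II$ has diameter at most $p-1$.
In particular, this holds for $\CIM_G$ for every graph $G$ on $[p]$.
\end{corollary}

\begin{proof}
Given two vertices of the face, apply Theorem~\ref{thm: main} starting at the first, with a linear function whose only maximizer is the second.
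\end{proof}

\section{Worst-Case Scores}
\label{sec: worst}

We now show that no step can be saved in Theorem~\ref{thm: main}.
In both results of this section, the score traps the walk in a face that is a cube.

\begin{proposition}
\label{prop: lower}
For every coloring $\kappa$ of $[p]$ there is a linear function on $\CIM_{[p]}^\kappa$ for which every complete greedy edge-walk from the empty graph has $p-1$ steps.
\end{proposition}

\begin{proof}
Call the coordinates $(\kappa(i+1),\{i,i+1\})$, for $1\leq i<p$, the \emph{path coordinates}.
Setting all other coordinates $(\alpha,S)$ with $|S|\geq2$ to zero defines a face $C$.
The subgraphs of $1\to2\to\dots\to p$ lie in $C$ and realize every $0/1$-pattern on the path coordinates.
So $C$ is a cube of dimension $p-1$.

Give weight $1$ to the path coordinates and weight $-p$ to all other coordinates with $|S|\geq2$.
The empty graph has score $0$, and every vertex outside $C$ has negative score.
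A greedy edge-walk from the empty graph therefore stays in $C$, and each step turns one path coordinate from $0$ to $1$.
At the optimum all $p-1$ of them equal $1$.
\end{proof}

The cube $C$ has diameter $p-1$, so the bound of Corollary~\ref{cor: faces} is also best possible as a bound for all faces.
One might hope that the scores arising from data admit shorter walks than arbitrary linear functions.
They do not.

\begin{theorem}
\label{thm: bic}
Let $n>p\geq2$.
There is a nonempty open set of data sets $\mathbf D\in\mathbb R^{n\times p}$ for which, with the Gaussian BIC as score, every complete greedy edge-walk on $\CIM_p$ from the empty graph has $p-1$ steps.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the sample covariance matrix of $\mathbf D$.
Write $\Gamma_{ii\mid P}$ for the conditional variance of variable $i$ given the variables in $P$, computed from $\Gamma$.
After subtracting the score of the empty graph, $\BIC(\GG,\mathbf D)$ equals $\sum_ib(i,\pa_\GG(i))$, where
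\[
b(i,P)\coloneqq-\frac n2\log\frac{\Gamma_{ii\mid P}}{\Gamma_{ii}}-\frac{|P|}2\log n .
\]
Since $n>p$, every positive definite matrix occurs as $\Gamma$.
Take $\Gamma_{ij}=\rho^{|i-j|}$ with $0<\rho<1$, the covariance matrix of a Gaussian Markov chain.
If the nearest elements of $P$ below and above $i$ are at distances $a$ and $a'$, then
\[
\Gamma_{ii\mid P}=\frac{(1-\rho^{2a})(1-\rho^{2a'})}{1-\rho^{2a+2a'}},
\]
where a missing element has distance $\infty$.

First let $\rho=\rho_0$, defined by $1-\rho_0^2=n^{-1/n}$.
If $P$ is nonempty and lies on one side of $i$, then the first term of $b(i,P)$ is at most $\frac12\log n$, with equality only if $P$ contains $i-1$ or $i+1$.
If $P$ has elements on both sides, then this term is less than $\log n$, while $|P|\geq2$.
Hence $b(i,P)\leq0$, with equality exactly when $P$ is $\emptyset$, $\{i-1\}$ or $\{i+1\}$.
A DAG with only such parent sets lies in the one-colored cube $C$ of Proposition~\ref{prop: lower}.
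So all vertices outside $C$ have negative score.

For $\rho$ slightly larger than $\rho_0$ they still have negative score, and now $b(i+1,\{i\})>0$ for all $i<p$.
These finitely many strict inequalities hold on an open set of data sets.
On this set, a greedy edge-walk from the empty graph stays in $C$ and adds the $p-1$ edges of the path one at a time.
\end{proof}

\section{Discussion}
\label{sec: discussion}

Linusson, Restadh and Solus showed that the standard greedy algorithms walk along edges of $\CIM_p$, and they proposed to improve these algorithms by finding further edges.
Theorem~\ref{thm: main} determines what this program can achieve in terms of the number of moves.
With all edges available, a global optimum is at most $p-1$ improving moves away from any starting point, whatever the data and the intervention targets.
By Theorem~\ref{thm: bic}, no choice of edges guarantees fewer.

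Our theorem asserts that a short walk exists, and it does not give a fast algorithm.
The construction optimizes the score over a sequence of faces, and finding an optimal DAG is NP-hard \cite{CHM04}.
We also do not claim that every greedy edge-walk is short.
It would be interesting to know how many steps are taken by the rule that always moves to the best neighboring vertex.

\appendix

\section{Proofs of Theorems in Section~\ref{sec: walks}}
\label{sec: proofs}

It remains to prove Proposition~\ref{prop: induction}.
We begin with two lemmas on admissible triples.
The first is where one step is saved.

\begin{lemma}
\label{lem: free source}
Let $(\GG,Q,\SSS)$ be admissible and let $c_\DD\in Q$.
Then the nodes of $Y$ are sources of $\DD$, and no node of $\DD$ has a nonempty parent set contained in $Y$.
Moreover $|\SSS|\leq|V|-1$, and if $|V\setminus Y|=1$ then $Q$ is a point.
\end{lemma}

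\begin{proof}
By (A1), $\{y\}$ is a family of $\DD$ for each $y\in Y$, so $y$ is a source.
Suppose that $\emptyset\neq\pa_\DD(i)\subseteq Y$.
By (A3) we have $\pa_\DD(i)=\{y\}$ for some $y\in Y$ with $\kappa(y)=\kappa(i)$.
Then $(\kappa(y),\{y\})$ is not a peak of $\DD$, contrary to (A1).

It follows that the first node $v$ of $V\setminus Y$ in a topological order of $\DD$ is a source.
The pairs in $\SSS$ have the form $(\kappa(i),\fa_\DD(i))$ for distinct nodes $i$.
The node $v$ is not among these, because $v\notin Y$.
Hence $|\SSS|\leq|V|-1$.
If $V\setminus Y=\{v\}$, then all nodes are sources, so $\DD$ is the empty graph.
\end{proof}

\begin{lemma}
\label{lem: deletion}
Let $(\GG,Q,\SSS)$ be admissible with $|V\setminus Y|\geq2$, let $w$ be a sink of $\GG$, and let $w\in F\subseteq V$.
Let $Q_w$ be the face of $\CIM_{V-w}^\kappa$ that corresponds to $Q\cap\Sigma_{w,F}$, and let $\SSS_w$ be the set of pairs in $\SSS$ that do not contain $w$.
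If $c_{\GG-w}\in Q_w$, then $(\GG-w,Q_w,\SSS_w)$ is admissible.
\end{lemma}

\begin{proof}
The new set $Y$ is $Y-w$, which differs from $V-w$ since $|V\setminus Y|\geq2$.
We use the sets $A_y-w$.
Every DAG in $Q_w$ has the form $\DD-w$, where $c_\DD\in Q$ and $w$ is a sink of $\DD$ with family $F$.

By \eqref{eq: delete} we have $m_{\DD-w}\geq m_\DD$ on the pairs not containing $w$.
As $m_{\DD-w}\leq1$, this gives (A1).
Deleting $w$ preserves the coordinates of $c$ that do not contain $w$, which gives (A2).
Deleting a sink preserves the families of the other nodes, which gives (A3).

For (A4), put $B\coloneqq\fa_\GG(w)$ and consider a peak of $\GG-w$ that contains $y\in Y-w$.
By \eqref{eq: delete}, it is either a peak of $\GG$ or the pair $(\kappa(w),B-w)$.
In the first case it has the required form by (A4) for $\GG$, since it does not contain $w$.
In the second case $(\kappa(w),B)$ is a peak of $\GG$ containing both $y$ and $w$.
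It therefore equals $(\kappa(y),A_y)$, and so $(\kappa(w),B-w)=(\kappa(y),A_y-w)$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop: induction}}
We use induction on $2|V|-|\SSS|$.
By Lemma~\ref{lem: free source}, this number is positive and $|V|-|\SSS|-1\geq0$.
There is thus nothing to prove if $c_\GG$ maximizes $s$ over $Q$.
Assume that it does not.
Then $Q$ is not a point, so $|V\setminus Y|\geq2$.

Among the DAGs $\HH$ such that $c_\HH$ maximizes $s$ over $Q$, choose one with the fewest arrows.
Subject to this, let $\HH$ have as few arrows as possible whose reversal is an arrow of $\GG$.
Reversing a covered arrow does not change $c_\HH$, so
\begin{equation}
\label{eq: no covered}
\text{if $i\to j$ is covered in $\HH$, then $j\to i$ is not an arrow of $\GG$.}
\end{equation}
Let $w$ be a sink of $\HH$, and put $F\coloneqq\fa_\HH(w)$ and $\beta\coloneqq\kappa(w)$.
By \eqref{eq: delete},
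\begin{equation}
\label{eq: vanish}
m_\HH(\alpha,S)=0\quad\text{whenever $w\in S$ and $(\alpha,S)\neq(\beta,F)$.}
\end{equation}
In particular, by (A1), no pair in $\SSS$ other than $(\beta,F)$ can contain $w$.
By Lemma~\ref{lem: climb}, $\GG$ has at least one peak containing $w$.
We divide into cases according to these peaks.

\medskip
{\bf Case I, $\GG$ has a peak $(\alpha,S)\neq(\beta,F)$ with $w\in S$ and $|S|\geq2$:}
Let $g$ be the linear function with $g(c_\DD)=m_\DD(\alpha,S)$, and put $Q'\coloneqq Q\cap\{g=1\}$.
The triple $(\GG,Q',\SSS\cup\{(\alpha,S)\})$ is admissible, since $Y$ has not changed.
As $(\alpha,S)\notin\SSS$, induction gives a complete greedy edge-walk on $Q'$ from $c_\GG$ with at most $|V|-|\SSS|-2$ steps.
We have $g(c_\HH)=0$ by \eqref{eq: vanish}.
By Lemma~\ref{lem: one step}, at most one further improving step makes the walk complete on $Q$.

\medskip
{\bf Case II, $(\beta,F)$ is the only peak of $\GG$ containing $w$:}
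Admissibility depends on $\GG$ only through $c_\GG$.
By Lemma~\ref{lem: sink} we may therefore assume that $w$ is a sink of $\GG$ with family $F$.
Then Lemma~\ref{lem: deletion} applies, and $|\SSS_w|\geq|\SSS|-1$.
Under the isomorphism of Lemma~\ref{lem: sink}, $s$ becomes a linear function on $Q_w$ up to an additive constant.
By induction there is a complete greedy edge-walk on $Q\cap\Sigma_{w,F}$ from $c_\GG$ with at most
\[
(|V|-1)-|\SSS_w|-1\leq|V|-|\SSS|-1
\]
steps.
This face contains $c_\HH$, so the walk is complete on $Q$.

\medskip
If neither of these cases holds, then
\begin{equation}
\label{eq: rest}
\begin{gathered}
\text{$F\neq\{w\}$, the pair $(\beta,\{w\})$ is a peak of $\GG$, and}\\
\text{the only other possible peak of $\GG$ containing $w$ is $(\beta,F)$.}
\end{gathered}
\end{equation}
In particular $w$ is a source of $\GG$.
Also $m_\HH(\beta,\{w\})=0$ by \eqref{eq: vanish}, so $w\notin Y$.

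\medskip
{\bf Case III, \eqref{eq: rest} holds and $F\cap Y=\emptyset$:}
Suppose that $w\in S$ and $c_\GG(\alpha,S)=1$.
Applying Lemma~\ref{lem: climb} to the top of $S$ gives a peak $(\alpha,T)$ of $\GG$ with $S\subseteq T$.
By \eqref{eq: rest} we get $\alpha=\beta$ and $S\subseteq F$, and so $c_\HH(\alpha,S)=1$.

Let $Q_1$ be the face of $Q$ obtained by fixing all coordinates in which $c_\GG$ and $c_\HH$ agree.
By the previous paragraph, every vertex $c_\DD$ of $Q_1$ satisfies
\begin{equation}
\label{eq: sandwich}
c_\GG(\alpha,S)\leq c_\DD(\alpha,S)\leq c_\HH(\alpha,S)\quad\text{whenever }w\in S.
\end{equation}
Let $g(c_\DD)\coloneqq m_\DD(\beta,\{w\})$ and $Q'\coloneqq Q_1\cap\{g=1\}$.
We claim that the triple $(\GG,Q',\SSS\cup\{(\beta,\{w\})\})$ is admissible, with $A_w\coloneqq F$ and the other sets $A_y$ unchanged.

We have $Y\cup\{w\}\neq V$, and (A1) is clear.
The left inequality in \eqref{eq: sandwich} gives (A2), and \eqref{eq: rest} gives (A4).
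For (A3), suppose that $w\in\fa_\DD(i)$.
Then $c_\DD(\kappa(i),\fa_\DD(i))=1$, so the right inequality in \eqref{eq: sandwich} gives $\kappa(i)=\beta$ and $\fa_\DD(i)\subseteq F$.
As $F\cap Y=\emptyset$, no family of $\DD$ contains both $w$ and a node of $Y$.
This proves the claim.

By induction there is a complete greedy edge-walk on $Q'$ from $c_\GG$ with at most $|V|-|\SSS|-2$ steps.
Since $c_\HH\in Q_1$ and $g(c_\HH)=0$, Lemma~\ref{lem: one step} completes it on $Q_1$ with at most one further step.
The resulting walk is also complete on $Q$.

\medskip
{\bf Case IV, \eqref{eq: rest} holds and there is a node $y\in F\cap Y$:}
Applying (A3) to $\HH$ gives $\kappa(y)=\beta$ and $F\subseteq A_y$.

We first show that $(\beta,F)$ is not a peak of $\GG$.
Suppose that it is.
It contains both $y$ and $w$, so $A_y=F$ by (A4).
Let $z$ be the node with $\fa_\GG(z)=F$.
Then $\kappa(z)=\beta$, and $z\notin\{w,y\}$ because $w$ and $y$ are sources of $\GG$.
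Every set $S$ with $\{y,z\}\subseteq S\subseteq F$ has top $z$ in $\GG$.
By (A2), every such set has a top in $\HH$.

The node $w$ is a common child of $y$ and $z$ in $\HH$.
Let $v$ be the first of their common children in a topological order of $\HH$.
By (A3) we have $\kappa(v)=\beta$ and $\fa_\HH(v)\subseteq F$, so $\pa_\HH(v)$ has a top in $\HH$.
This top is not $y$, which is a source.
It precedes $v$, so it is not a common child of $y$ and $z$ either.
Hence it is $z$, and $\pa_\HH(v)\subseteq\fa_\HH(z)$.

In particular $y\in\fa_\HH(z)$, so $\fa_\HH(z)\subseteq F$ by (A3).
Therefore $\fa_\HH(z)\cup\{v\}$ also has a top in $\HH$.
Every element of this set other than $v$ has a child in the set, so the top is $v$.
We conclude that $\pa_\HH(v)=\fa_\HH(z)$, that is, $z\to v$ is covered in $\HH$.
But $v\in F-z=\pa_\GG(z)$, which contradicts \eqref{eq: no covered}.

Thus $(\beta,\{w\})$ is the only peak of $\GG$ containing $w$.
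By Lemma~\ref{lem: climb}, $w$ is isolated in $\GG$.
The set $A_y$ contains both $w$ and $y$, so $(\beta,A_y)$ is not a peak of $\GG$.
By (A4) and Lemma~\ref{lem: climb}, $y$ is isolated in $\GG$ as well.
The set $P\coloneqq\pa_\HH(w)$ contains $y$, and by Lemma~\ref{lem: free source} it contains some other node.
Hence $P$ has no top in $\GG$.

Let $\GG'$ be $\GG$ with the arrows from $P$ to $w$ added, and let $\HH'$ be $\HH$ with these arrows removed.
By Lemma~\ref{lem: pyramid}, $c_\GG$ and $c_{\GG'}$ span an edge.
By Definition~\ref{def: colored},
\[
c_\GG+c_\HH=c_{\GG'}+c_{\HH'}.
\]
So the midpoint of $c_{\GG'}$ and $c_{\HH'}$ lies in the face $Q$, and therefore both of them lie in $Q$.
Since $\HH'$ has fewer arrows than $\HH$, it is not optimal.
Hence
\[
s(c_{\GG'})-s(c_\GG)=s(c_\HH)-s(c_{\HH'})>0,
\]
and we take the step from $c_\GG$ to $c_{\GG'}$.

Both $c_{\GG'}$ and $c_\HH$ lie in $Q\cap\Sigma_{w,F}$.
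As $\GG'-w=\GG-w$, Lemma~\ref{lem: deletion} applies.
No pair in $\SSS$ contains $w$, because $(\beta,F)$ is not a peak of $\GG$, and so $\SSS_w=\SSS$.
By induction there is a complete greedy edge-walk on $Q\cap\Sigma_{w,F}$ from $c_{\GG'}$ with at most $(|V|-1)-|\SSS|-1$ steps.
Together with the first step, this is a complete greedy edge-walk on $Q$ with at most $|V|-|\SSS|-1$ steps.
\hfill\qed

\end{document}
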